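\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\|#1\|_{[r]}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Optimal Rate of Convergence of the Environment Seen from Geodesics in Exponential Last-Passage Percolation}
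\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martin, Sly and Zhang proved that the environment seen from a geodesic in exponential last-passage percolation converges weakly to an explicit limit. We find the optimal rate of this convergence, in total variation on any fixed window and in every non-axial direction. At distance $\ell$ from the nearer endpoint the error is $O(\ell^{-2/3})$, and a matching lower bound holds at every vertex in the bulk of the geodesic.

For the mean of the empirical environment along a geodesic of length of order $n$, we determine the correction up to an error $n^{-1+\eta}$. It is an explicit signed measure, with a coefficient governed by the mean of the GUE Tracy--Widom law. For example, the geodesic across an $n\times n$ square has $\frac34n-(0.2789\ldots+o(1))n^{1/3}$ corners on average.

The proofs combine a multi-scale resampling of two line ensembles with an exact local conservation law for the weight collected by the geodesic.
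\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Directed last-passage percolation (LPP) with exponential weights is one of the exactly solvable members of the Kardar--Parisi--Zhang universality class. Its passage times over distance $n$ have Tracy--Widom fluctuations of order $n^{1/3}$ \cite{Joh}, and its geodesics wander on the scale $n^{2/3}$ \cite{BCS,BSS}. This paper concerns the effect of these large-scale fluctuations on the microscopic surroundings of a geodesic.

The study of these surroundings goes back to a question of Hoffman, who asked whether the empirical distribution of the weights along a first-passage geodesic converges. Bates \cite{Bates} proved this for dense families of weight distributions, and tail estimates were given in \cite{DHJLS}. For exponential LPP, Martin, Sly and Zhang \cite{MSZ} proved that the whole local environment converges to a measure $\nu^\rho$ depending on the direction. They constructed $\nu^\rho$ from the totally asymmetric exclusion process seen from a second-class particle. A continuum counterpart, involving Brownian motion and the Bessel process, was found in the directed landscape by Dauvergne, Sarkar and Vir\'ag \cite{DSV}.

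The theorems of \cite{MSZ} give weak convergence, and we are not aware of an earlier rate. Total variation estimates are available for passage time increments near a \emph{deterministic} vertex \cite{BBS}. They rest on comparison with stationary models whose parameter is perturbed by order $n^{-1/3}$, the size of the fluctuations of the slope of a geodesic. We show that for the environment seen from a geodesic the term of order $n^{-1/3}$ cancels, and that the true error is of order $n^{-2/3}$.

\subsection{Model definition and main results}

Let $\xi(u)$, $u\in\Z^2$, be independent $\Exp(1)$ weights. For $u\le v$, let $T_{u,v}$ be the largest total weight of an up-right path from $u$ to $v$, endpoints included. The almost surely unique maximizer is the geodesic $\Gamma_{u,v}$. We write $\gamma[i]$ for the $i$-th vertex of a path $\gamma$. The \emph{environment} of $\gamma$ at $v\in\gamma$ is the pair $(\xi(v+\cdot),\gamma-v)$.

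Put $\one=(1,1)$. For $w=(m,n)\ge\one$ let
\[
T=T_{\one,w},\qquad \Gamma=\Gamma_{\one,w},\qquad g(w)=(\sqrt m+\sqrt n)^2,\qquad \rho(w)=\frac{\sqrt n}{\sqrt m+\sqrt n}.
\]
Thus $w$ points in the direction $((1-\rho)^2,\rho^2)$ with $\rho=\rho(w)$. Let $\mu_w$ be the empirical distribution of the environments at the $m+n-1$ vertices of $\Gamma$, and let $\mu_w^i$ be the law of the environment at $\Gamma[i]$. Let $\Gamma^\rho$ be the semi-infinite geodesic from $\one$ in the direction $((1-\rho)^2,\rho^2)$, and let $\mu^i_\rho$ be the law of its environment at $\Gamma^\rho[i]$.

By \cite[Theorems 1.1, 1.3 and 1.4]{MSZ}, as $w\to\infty$ in a fixed direction, $\mu_w\to\nu^\rho$ weakly almost surely, and $\mu_w^i\to\nu^\rho$ weakly when $i$ is a fixed fraction of the length. Also $\mu_\rho^i\to\nu^\rho$ weakly as $i\to\infty$.

We measure distances by
\[
\tv{\mu}=\sup|\mu(f)|,
\]
the supremum being over all measurable $f$ with $|f|\le1$ that depend only on the weights and the path in $[-r,r]^2$. Fix an integer $r\ge1$ and $\rho_0\in(0,1/2)$. All statements are uniform over $\rho=\rho(w)\in[\rho_0,1-\rho_0]$, and constants may depend on $r$ and $\rho_0$. Let $\mathfrak m=-1.771\ldots$ be the mean of the GUE Tracy--Widom law.

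Our first result gives the exact leading correction for the mean empirical environment. The signed measure $\kappa^\rho$ in it is defined on every window by the formula \eqref{eq:kappa}.

\begin{theorem}\label{t:mean}
For every $\eta>0$ there is $C$ such that
\[
\tv{\E\mu_w-\nu^\rho-\delta_w\kappa^\rho}\le Cn^{-1+\eta},
\qquad\text{where}\quad
\delta_w=\frac{g(w)}{\E T}-1=\frac{|\mathfrak m|+o(1)}{(\sqrt m+\sqrt n)^{2/3}(mn)^{1/6}}.
\]
Moreover $\kappa^\rho\ne0$, and $\tv{\E\mu_w-\nu^\rho}$ is of exact order $n^{-2/3}$.
\end{theorem}

The same rate holds at individual vertices.

\begin{theorem}\label{t:one}
There is $C$ such that for all $1\le i\le m+n-1$,
\[
\tv{\mu_w^i-\nu^\rho}\le C\ell^{-2/3},\qquad \ell=i\wedge(m+n-i).
\]
For every $\alpha>0$ there is $c>0$ such that $\tv{\mu_w^i-\nu^\rho}\ge c\,\ell^{-2/3}$ whenever $\ell\ge\alpha n$ and $n$ is large.
\end{theorem}

\begin{theorem}\label{t:semi}
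There are $c,C>0$ such that for all $i\ge1$ and all large $k$,
\[
\tv{\mu_\rho^i-\nu^\rho}\le Ci^{-2/3},\qquad
\Big\|\frac1k\sum_{i=1}^k\mu_\rho^i-\nu^\rho\Big\|_{[r]}\ge ck^{-2/3}.
\]
\end{theorem}

Theorem \ref{t:mean} gives the second term in the expectation of any bounded local statistic. As an illustration we refine the limiting proportion of corners found in \cite[Proposition 1.6]{MSZ}.

\begin{cor}\label{c:corner}
Let $N_w$ be the number of vertices at which $\Gamma$ changes direction. For every $\eta>0$,
\[
\E N_w=\frac{2mn\,(2\E T-m-n)}{2(m+n)\E T-(m-n)^2}+O(n^\eta).
\]
In particular $\E N_{(n,n)}=\frac34n+(2^{-8/3}\mathfrak m+o(1))n^{1/3}$.
\end{cor}

We use the convergence theorems of \cite{MSZ} only to identify the limit that we construct with $\nu^\rho$.

\subsection{A roadmap of the arguments}

The passage times from $\one$ and to $w$ are the top lines of two line ensembles, recalled in Section \ref{s:pre}. A geodesic passes where these two lines, suitably placed, touch. If the lower lines were absent, the local environment would belong to an explicit family of measures, which we introduce in Section \ref{s:limit}. The family contains $\nu^\rho$ and has one first-order deformation, namely a change of $\rho$.

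Let $M\approx\ell^{2/3}$ be the transversal scale. In Section \ref{s:geo} we show that the lower lines interfere within distance $N$ of the geodesic with probability at most about $(N/M)^{3/2}$. In Section \ref{s:res} we resample the top lines at all dyadic scales $N\le M$, following the resampling idea of Corwin and Hammond \cite{CH}. Apart from a change of $\rho$, scale $N$ contributes an error of about $N^{-1}(N/M)^{3/2}$, and these errors sum to $O(1/M)$. The factor $N^{-1}$ is of the kind that appears in finite de Finetti theorems \cite{DF}.

It remains to determine the change of $\rho$. For this we prove in Section \ref{s:cons} that a certain local observable has expectation $\E T/n$ at every vertex of $\Gamma$, up to negligible errors. This is a local, infinitesimal form of the invariance of LPP under permutations of row parameters, for which see \cite{BEMSS} and the related ideas in \cite{PS}. It forces the change of $\rho$ to be $O(1/M)$. Since $\E T-g(w)$ is of exact order $n^{1/3}$, it also yields the lower bounds for finite geodesics. The theorems are assembled in Section \ref{s:main}.

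\subsection{Further questions}

Three things are not proved here. First, near the endpoints of $\Gamma$, and along $\Gamma^\rho$, we do not have a matching lower bound at each individual vertex; for $\Gamma^\rho$ we prove it after averaging. Second, the window is fixed, and it would be interesting to find the dependence on $r$. Third, our results concern laws and means, and do not address the random fluctuations of $\mu_w$ about $\E\mu_w$.

\medskip
\noindent\textbf{Notations.}
The coordinate vectors are $e_1,e_2$, and $|u|$ is the supremum norm. We write $\ind$ for indicators, and $c,C$ for positive constants that may change from line to line. The parameter $\eta\in(0,1/100]$ is arbitrary, and constants may depend on it. In the statements of results, an absolute multiple of $\eta$ in an exponent can therefore be replaced by $\eta$. The tangent plane of $g$ in the direction of $w$ is
\[
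\lin u=\frac{u_1}{1-\rho}+\frac{u_2}{\rho}.
\]
\emph{Rotation} means the symmetry $u\mapsto w+\one-u$ of the model, which reverses $\Gamma$.

\section{Line ensembles and basic estimates for LPP}\label{s:pre}

\subsection{Results from the literature}

We need two estimates for exponential LPP. Both are uniform over directions in a compact set of non-axial directions. The first part of the next theorem follows from \cite[Theorem 2]{LR}; see also \cite[Theorem 5.2]{MSZ}. The second part follows from the first and the Tracy--Widom limit \cite{Joh,EK}.

\begin{theorem}\label{t:pt}
For every $p\ge1$ we have $\|T_{\one,u}-g(u)\|_{L^p}\le C_p|u|^{1/3}$. Moreover,
\[
\E T=g(w)+(\mathfrak m+o(1))(\sqrt m+\sqrt n)^{4/3}(mn)^{-1/6}.
\]
\end{theorem}

Let $z_i$ be the point of the segment from $\one$ to $w$ that lies on the same anti-diagonal as $\Gamma[i]$.

\begin{theorem}[{\cite[Theorem 3]{BSS}, \cite[Corollary 5.9]{MSZ}}]\label{t:tf}
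With $\ell=i\wedge(m+n-i)$, we have $\PP[|\Gamma[i]-z_i|>t\ell^{2/3}]\le Ce^{-ct}$ for all $t>0$.
\end{theorem}

We also use two classical tools. The first is \emph{monotonicity}. Consider the uniform law on a bounded polytope of positive volume, defined by inequalities between two coordinates or between a coordinate and a constant. This law is stochastically increasing in the constants, by the continuous form of Holley's inequality \cite{KR}.

The second is the Karlin--McGregor formula \cite{KM}. Say that two nondecreasing sequences $x_1,x_2$ \emph{interlace} if $x_1(k)\le x_2(k-1)$ for all $k$. For $p_1<p_2$ and $q_1<q_2$, the interlacing pairs going from $(p_1,p_2)$ to $(q_1,q_2)$ in $N$ steps form a set of volume
\begin{equation}\label{eq:KM}
k_N(p,q)=(N-1)!^{-2}\det\big[(q_j-p_i)_+^{N-1}\big]_{i,j=1}^2 .
\end{equation}
Consequently two independent uniformly chosen nondecreasing sequences, from $p_1$ to $q_1>p_1$ and from $p_2$ to $q_2>p_2$, interlace with probability
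\begin{equation}\label{eq:KM2}
1-\Big(1-\frac{(p_2-p_1)(q_2-q_1)}{(q_1-p_1)(q_2-p_2)}\Big)_+^{N-1}.
\end{equation}

\subsection{The two line ensembles}

We use the local form of the Robinson--Schensted--Knuth correspondence; see \cite{Hop}. Define sequences $\lambda(u)=(\lambda_k(u))_{k\ge1}$ by $\lambda(u)=0$ on the axes and, for $u\ge\one$,
\begin{equation}\label{eq:rsk}
\begin{split}
\lambda_1(u)&=\lambda_1(u-e_1)\vee\lambda_1(u-e_2)+\xi(u),\\
\lambda_{k+1}(u)&=\lambda_{k+1}(u-e_1)\vee\lambda_{k+1}(u-e_2)+\lambda_k(u-e_1)\wedge\lambda_k(u-e_2)-\lambda_k(u-\one).
\end{split}
\end{equation}
Write $\lambda\prec\lambda'$ if $\lambda_1'\ge\lambda_1\ge\lambda_2'\ge\lambda_2\ge\cdots$. Induction shows that $\lambda(u-e_j)\prec\lambda(u)$, that $\lambda_k(u)=0$ for $k>u_1\wedge u_2$, and that
\[
|\lambda(u)|:=\sum_k\lambda_k(u)=\sum_{\one\le u'\le u}\xi(u').
\]

A \emph{diagram} is a finite set $D\subset\Z_{\ge1}^2$ closed under moving down and left. Its boundary $\partial D$ is the down-right lattice path, from one axis to the other, that bounds the union of the unit squares $[u-\one,u]$, $u\in D$. We write its edges as $p<p'$.

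\begin{lemma}\label{l:rsk}
The coordinates $\lambda_k(p)$, for $p\in\partial D$ and $k\le p_1\wedge p_2$, have joint density
\[
\prod_{\text{horizontal }p<p'}e^{-(|\lambda(p')|-|\lambda(p)|)}\prod_{p<p'}\ind[\lambda(p)\prec\lambda(p')].
\]
\end{lemma}

\begin{proof}
Fix $\lambda(u-e_1)$ and $\lambda(u-e_2)$. The rule \eqref{eq:rsk} translates $\xi(u)$ and reflects each $\lambda_k(u-\one)$ in its allowed interval. So it is a volume-preserving bijection from the allowed pairs $(\xi(u),\lambda(u-\one))$ to the allowed $\lambda(u)$. Adding the vertices of $D$ one at a time gives a volume-preserving bijection between $\xi|_D$ and the arrays in the statement. The first product equals $\exp(-\sum_D\xi)$.
\end{proof}

Set
\[
\phi(p)=\lambda_1(p)=T_{\one,p},\qquad G(p)=\lambda_1(p)-\lambda_2(p),\qquad \psi(p)=T_{p+\one,w}.
\]
By rotation, $\psi$ is the top line of a second ensemble, whose gap we denote by $G'$. For $D\subset[1,m]\times[1,n]$, the two ensembles on $\partial D$ are independent, as they depend on disjoint sets of weights.

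A \emph{free bridge} on a down-right path is a function, increasing in the coordinatewise order, whose increments are independent and are conditioned on the two end values. Horizontal increments have law $\Exp(1-\rho)$ and vertical ones have law $\Exp(\rho)$. The conditioning fixes the sum of the horizontal increments minus the sum of the vertical ones, so the law does not depend on $\rho$. Along a row or a column it is the uniform law on monotone sequences.

Lemma \ref{l:rsk} gives the following \emph{Gibbs property}. Let $\sigma$ be a piece of $\partial D$ avoiding the axes. Condition on the weights outside $D$, and on the whole ensemble on $\partial D$ except for $\phi$ at the interior vertices of $\sigma$. Then $\phi|_\sigma$ is a free bridge conditioned on
\begin{equation}\label{eq:barrier}
\phi(p)\ge\lambda_2(p')\quad\text{for every edge $p<p'$ of }\sigma.
\end{equation}
Pieces with disjoint interiors can be resampled independently. If $\sigma$ is straight, monotonicity shows that $\phi|_\sigma$ stochastically dominates the free bridge. The rotated statements hold for $\psi$.

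Finally, to an edge $p<p'$ we associate the \emph{dual step} $p'\to p+\one$. A path from $\one$ to $w$ leaves $D$ through the dual step of exactly one edge of $\partial D$. The best path using that step has weight $\phi(p')+\psi(p)$.

\section{The limiting environment and its deformations}\label{s:limit}

A \emph{window} is a pair of finite down-right paths $\pi_-,\pi_+$ from a vertex $c_L$ to a vertex $c_R$, with $\pi_-$ weakly below $\pi_+$. Its \emph{cells} are the vertices $u$ whose squares $[u-\one,u]$ lie between the two paths. Its \emph{data} $Z$ consist of the absolute increments of $\phi$ along $\pi_-$, those of $\psi$ along $\pi_+$, and the weights of the cells. Let $|Z|$ be the sum of these coordinates.

The last-passage recursion recovers $\phi$ and $\psi$ throughout the window from $Z$, up to an additive constant each. Put
\[
t=\max_{p<p'\text{ in }\pi_+}\big(\phi(p')+\psi(p)\big),\qquad \chi=t-\psi,\qquad h=\frac{\phi+\chi}2 .
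\]
Thus $t$ is the largest weight of a path crossing the window. Let $\gamma$ be the part of this best path within the window, including its entering and leaving steps. Then $\gamma$ is a function of $Z$, and so are
\[
A=\chi(c_L)-\phi(c_L),\qquad B=\chi(c_R)-\phi(c_R),\qquad \tau=h(c_R)-h(c_L).
\]
We have $0\le A,B\le|Z|$ and $|\tau|\le|Z|$.

Let $P_\rho$ be the law under which the coordinates of $Z$ are independent and exponential, with rate $1-\rho$ for horizontal increments, $\rho$ for vertical increments, and $1$ for weights. The sum of the horizontal increments minus the sum of the vertical ones is $2\tau$, so
\begin{equation}\label{eq:tilt}
dP_{\rho'}/dP_\rho\propto e^{2(\rho'-\rho)\tau}.
\end{equation}

Let $\sh_\epsilon(x)=\sinh(\epsilon x)/\epsilon$, with $\sh_0(x)=x$. This is analytic in $\epsilon^2$, which we allow to be a small real number of either sign. Mark one cell or one step of the window, and define
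\begin{equation}\label{eq:M}
\cM(dZ)=\ind[\gamma\text{ contains the mark}]\,\sh_\epsilon(A)\sh_{\epsilon'}(B)\,P_\rho(dZ).
\end{equation}
For $\epsilon=\epsilon'=0$ the factor $AB$ is a discrete form of the Bessel conditioning in \cite{DSV}. For real $\epsilon=\epsilon'$ these measures are analogous to the shock measures of \cite{DJLS}.

\begin{lemma}\label{l:cons}
Enlarge a window, keeping the mark. The image of the new measure $\cM$ on the data of the old window is a constant multiple of the old measure $\cM$. Each unit by which $c_L$ moves contributes the factor $\theta^2/(\theta^2-\epsilon^2)$, where $\theta=1-\rho$ for a horizontal unit and $\theta=\rho$ for a vertical one. The same holds for $c_R$ with $\epsilon'$.
\end{lemma}

\begin{proof}
Any enlargement is a composition of two kinds of moves.

The first adds a cell by flipping a corner of $\pi_-$ downward or of $\pi_+$ upward. It does not change $t$, $A$, $B$, or whether $\gamma$ contains the mark. It maps $P_\rho$ to $P_\rho$ by the Burke property \cite{BCS}: if $I,J,\xi$ are independent exponentials with rates $1-\rho,\rho,1$, then $\xi+(I-J)_+$ and $\xi+(J-I)_+$ are independent exponentials with rates $1-\rho,\rho$.

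The second appends the same edge to both paths, say at $c_L$. The two new increments are independent $\Exp(\theta)$ variables. Name them $X,X'$ so that the dual step of the new edge gives a path of weight $t-A+X$. The mark then stays on $\gamma$ exactly when $X<A$, and the new value of $A$ is $A-X+X'$. Given $X>A$, the variable $A-X+X'$ is symmetric. Hence
\[
\E[\sh_\epsilon(A-X+X');X<A]=\E[\sh_\epsilon(A-X+X')]=\frac{\theta^2}{\theta^2-\epsilon^2}\sh_\epsilon(A).\qedhere
\]
\end{proof}

The \emph{box window} around $v$ has cells $v+[-r,r]^2$ and is marked at $v$. Let $\nu_{\rho,\epsilon,\epsilon'}$ be $\cM$ on this window, normalized to have total mass one. We abbreviate $\nu_{\rho,\epsilon}=\nu_{\rho,\epsilon,\epsilon}$ and $\nu=\nu_{\rho,0}$. Since $Z$ determines the weights and the path in the box, each of these measures has a marginal on environments. We shall see that the marginal of $\nu$ is that of $\nu^\rho$.

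It is convenient to use the coordinates
\[
\sa=\rho^2-\epsilon^2,\qquad \sfb=(1-\rho)^2-\epsilon^2,
\]
whose inverse is $\rho=(1+\sa-\sfb)/2$ and $\epsilon^2=\rho^2-\sa$. Let $\kappa$ be the derivative of $\nu_{\rho,\epsilon}$ at $\delta=0$ along the curve $(\sa,\sfb)=(1+\delta)(\rho^2,(1-\rho)^2)$. Along this curve the two parameters have derivatives $\rho-\frac12$ and $-\rho(1-\rho)$. By \eqref{eq:tilt} and \eqref{eq:M},
\begin{equation}\label{eq:kappa}
d\kappa=(\Theta-\nu(\Theta))\,d\nu,\qquad \Theta=(2\rho-1)\tau-\frac{\rho(1-\rho)}6(A^2+B^2).
\end{equation}
We define $\kappa^\rho$ as the marginal of $\kappa$ on environments. By Lemma \ref{l:cons} these marginals are consistent in $r$.

Next we compute a few expectations. Let $J(u)=\phi(u)-\phi(u-e_2)$, and set
\[
H=\ind[v-e_1\in\gamma],\qquad F=\xi(v)+H\,J(v-e_1)\,J(v-e_1+e_2).
\]

\begin{lemma}\label{l:val}
Under $\nu_{\rho,\epsilon}$, the expectations of $H$, $\xi(v)$ and $F$ are
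\[
\frac{\sfb}{\sa+\sfb},\qquad \frac1{\sa+\sfb},\qquad \frac1\sa,
\]
respectively. The mass of the event that $\gamma$ turns at $v$ is
\[
\frac{2\sa\sfb(2-\sa-\sfb)}{(\sa+\sfb)\big(2(\sa+\sfb)-(\sa-\sfb)^2\big)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:cons} we may use smaller windows. Put $\varpi=\rho^2(1-\rho)^2$.

Take first the window consisting of the single edge dual to the step $v-e_1\to v$. There $B=J(v-e_1)$, and $A$ is the increment of $\psi$. Under $P_\rho$ they are independent $\Exp(\rho)$ variables, so the mass is $\rho^2/\sa^2$. By Lemma \ref{l:cons}, in the window with the single cell $v$ the event $H=1$ has mass $\varpi/(\sa^2\sfb)$. Symmetrically, $H=0$ has mass $\varpi/(\sa\sfb^2)$. The total mass of the one-cell window is therefore $\varpi(\sa+\sfb)/(\sa\sfb)^2$, and the first formula follows.

In the one-cell window put
\[
s=\xi(v),\qquad \alpha=\phi(v-e_1)-\phi(v-e_2),\qquad \beta=\psi(v-e_2)-\psi(v-e_1).
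\]
Under $P_\rho$ these are independent, and $\alpha,\beta$ have density $\rho(1-\rho)e^{-\rho x_+-(1-\rho)x_-}$. The step into $v$ is horizontal when $\alpha>0$, and the step out of $v$ is horizontal when $\beta>0$. Moreover,
\begin{equation}\label{eq:cell}
A=s+\alpha_-+\beta_+,\qquad B=s+\alpha_++\beta_-,\qquad \tau=-(\alpha+\beta)/2 .
\end{equation}
Let $U_\pm=(\rho\pm\epsilon)(1-\rho\pm\epsilon)$. Then $U_+U_-=\sa\sfb$, $U_+-U_-=2\epsilon$ and $U_++U_-=1-\sa-\sfb$. Expanding $\sh_\epsilon(A)\sh_\epsilon(B)$ into four exponentials gives
\begin{align*}
\cM(s)&=\frac{\varpi}{4\epsilon^2}\Big(\frac1{U_-}-\frac1{U_+}\Big)^2=\frac{\varpi}{(\sa\sfb)^2},\\
\cM(\alpha>0>\beta)&=\frac{\varpi}{2\epsilon}\Big(\frac1{(1-2\epsilon)U_-}-\frac1{(1+2\epsilon)U_+}\Big)=\frac{\varpi(2-\sa-\sfb)}{(1-4\epsilon^2)\sa\sfb}.
\end{align*}
The other kind of corner has the same mass, and $1-4\epsilon^2=2(\sa+\sfb)-(\sa-\sfb)^2$. This proves the second and fourth formulae.

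For $F$, return to the one-edge window and append a vertical edge at $c_L$. In the notation of the proof of Lemma \ref{l:cons}, $X=J(v-e_1+e_2)$, and $\cM$ has density proportional to
\[
e^{-\rho(A+B+X+X')}\sh_\epsilon(A-X+X')\sh_\epsilon(B)\,\ind[X<A].
\]
In the variables $(B,X,A-X,X')$ this factorizes, with $B$ of mean $2\rho/\sa$ and $X\sim\Exp(2\rho)$. So the product $BX$ has mean $1/\sa$ given $H=1$. Thus $F$ has mean $(1+\sfb/\sa)/(\sa+\sfb)=1/\sa$.
\end{proof}

On the box window we define three spaces of signed measures:
\begin{gather*}
V_1=\operatorname{span}\{\nu,\tau\nu\},\qquad V_2=\operatorname{span}\{\nu,\tau\nu,\tau^2\nu,A^2\nu,B^2\nu\},\\
V_2^{\rm s}=\operatorname{span}\{\nu,\tau\nu,\tau^2\nu,(A^2+B^2)\nu\}.
\end{gather*}
Rotation preserves $\nu$ and $\tau$ and exchanges $A$ with $B$, so $V_2^{\rm s}$ is the rotation-invariant part of $V_2$. We use the weighted norm
\[
\|\mu\|_*=\int(1+|Z|^2)\,d|\mu|,
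\]
and $O(\cdot)$ for measures on data refers to this norm.

\begin{lemma}\label{l:sep}
\begin{enumerate}
\item[(i)] An element of $V_1$ is determined by its values on $1$ and $F$.
\item[(ii)] An element of $V_2^{\rm s}$ is determined by its values on $1$, $H$, $\xi(v)$ and $F$.
\item[(iii)] An element of $V_2$ is determined by its marginal on $\xi(v)$ and the two steps at $v$.
\end{enumerate}
In each case the inverse map is bounded, uniformly in $\rho\in[\rho_0,1-\rho_0]$.
\end{lemma}

\begin{proof}
The last assertion follows from the others by finite dimensionality and continuity in $\rho$.

For (i), $V_1$ is spanned by $\nu$ and $\partial_\rho\nu$, and $\nu(F)=\rho^{-2}$ has nonzero derivative.

For (ii), write the element as $\mathcal D\nu_{\rho,\epsilon}$ at $\epsilon=0$, where $\mathcal D=c_0+c_1\partial_\rho+c_2\partial_\rho^2+c_3\partial_{\epsilon^2}$. Suppose that the four values vanish. Then $c_0=0$. Let $x=\nu_{\rho,\epsilon}(H)$ and $y=\nu_{\rho,\epsilon}(F)$, so that $\nu_{\rho,\epsilon}(\xi(v))=(1-x)y$. Since $\mathcal Dx=\mathcal Dy=0$, we get
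\[
0=\mathcal D((1-x)y)=-2c_2\,\partial_\rho x\,\partial_\rho y,
\]
and hence $c_2=0$. As $(x,y)$ are local coordinates on the parameter plane, $c_1=c_3=0$ too.

For (iii), write the element as
\[
(c_0+c_1\partial_\rho+c_2\partial_\rho^2+c_3\partial_{\epsilon^2}+c_4\partial_{\epsilon'^2})\nu_{\rho,\epsilon,\epsilon'}
\]
at $\epsilon=\epsilon'=0$, and suppose that its marginal vanishes. By Lemma \ref{l:cons} we may pass to the one-cell window. There its density with respect to $\nu$ is $q(\tau)+(c_3A^2+c_4B^2)/6$ for a polynomial $q$. Put $Y=\alpha-\beta$. By \eqref{eq:cell}, the density of $s$ on the event $\alpha>0>\beta$ is proportional to
\[
se^{-s}\,\E_{P_\rho}\big[(s+Y)\big(6q(\tau)+c_3s^2+c_4(s+Y)^2\big);\ \alpha>0>\beta\big],
\]
where the expectation is over $\alpha,\beta$. The coefficients of $s^3$ and $s^2$ in the expectation give $c_3+c_4=0$ and $c_3+3c_4=0$. So $c_3=c_4=0$.

The remaining operator annihilates $1$, $(1-\rho)^2/Q$ and $1/Q$ at $\rho$, where $Q=\rho^2+(1-\rho)^2$. These functions span all quadratic polynomials divided by $Q$, so $c_0=c_1=c_2=0$.
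\end{proof}

\section{Geometric estimates around a geodesic}\label{s:geo}

From now on $v=\Gamma[i]$ and $\ell=i\wedge(m+n-i)$. Let $M$ be the largest power of $2$ not exceeding $\ell^{2/3}$. We assume that $\ell$ is large, and put
\[
\cE=\{|v-z_i|\le M^{5/4}\}.
\]
By Theorem \ref{t:tf}, $\PP[\cE^c]\le Ce^{-cM^{1/4}}$. Since $M^{5/4}\le\ell^{5/6}$, the boxes and windows used near $z_i$ lie well inside the rectangle $[1,m]\times[1,n]$.

For a square $Q$, let $\osc(Q)$ be the oscillation of $\phi-\lin\cdot$ on $Q$ plus that of $\psi+\lin\cdot$. Set
\[
K_N=1+N^{-1/2}\osc(v+[-3N,3N]^2).
\]

\begin{lemma}\label{l:osc}
Let $1\le N\le M$, $1\le t\le M^{1/4}$ and $p\ge1$. If $Q$ has side at most $20N$ and is within distance $3tM$ of $z_i$, then $\|\osc(Q)\|_{L^p}\le C_pt\sqrt N$. Moreover,
\begin{equation}\label{eq:Ktail}
\PP[\cE,\,K_N>x]\le C_p(M/N)x^{-p}\qquad\text{for all }x\ge1.
\end{equation}
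\end{lemma}

\begin{proof}
By rotation it suffices to treat $\bar\phi=\phi-\lin\cdot$. Let $R=\lceil i^{2/3}\rceil\ge M$, and let $e\in\{e_1,e_2\}$. Within distance $CtR$ of $z_i$, the gradients of $g$ and $\lin\cdot$ differ by $O(t/\sqrt R)$. So for $u$ in this region and $R'\le2R$, Theorem \ref{t:pt} gives
\begin{equation}\label{eq:big}
\|\bar\phi(u+R'e)-\bar\phi(u)\|_{L^p}\le C_pt\sqrt R .
\end{equation}

Let $k<R$. On the segment from $u$ to $u+Re$, the line $\phi$ dominates the free bridge. Thus $\phi(u+ke)-\phi(u)$ dominates $U\cdot(\phi(u+Re)-\phi(u))$, where $U$ is an independent copy of the $k$-th order statistic of $R-1$ uniform variables. We have $\|U-k/R\|_{L^p}\le C_p\sqrt k/R$. With \eqref{eq:big}, this bounds the negative part of $\bar\phi(u+ke)-\bar\phi(u)$ by $C_pt\sqrt k$ in $L^p$. The same argument on the segment of length $R$ ending at $u+ke$ bounds the positive part. Kolmogorov's chaining argument, with $p>4$, now proves the first claim.

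For the second, take $t=x^{1/2}\wedge M^{1/4}$. If $|v-z_i|\le tM$, then the square defining $K_N$ lies in one of $CtM/N$ fixed squares of side $10N$. Apply the first claim to each of them, with a larger value of $p$. The event $\cE\cap\{|v-z_i|>tM\}$ is either empty or has probability at most $Ce^{-c\sqrt x}$.
\end{proof}

The next estimate says that the second lines are rarely close to the top lines near the geodesic. It is essential that the exponent exceeds $1$.

\begin{prop}\label{p:gap}
Let $1\le N\le M$ and $\omega=(M/N)^\eta$. Then
\[
\PP\Big[\cE,\ \min_{v+[-2N,2N]^2}G\le\omega^2\sqrt N\Big]\le C(N/M)^{3/2-13\eta}.
\]
The same bound holds for $G'$.
\end{prop}

\begin{proof}
The proof for $G'$ is obtained by rotation, so we treat $G$. We may assume that $\omega$ is large. Put
\[
L=\lceil\omega^6N\rceil\le M,\qquad s=\omega^2\sqrt N\le\sqrt L/\omega,\qquad t=\omega^{1/2}.
\]
Let $z$ be a lattice point nearest to $z_i$ on its anti-diagonal, and let
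\[
Q_k=z+kL(e_1-e_2)+[-3L,3L]^2,\qquad |k|\le tM/L+1.
\]
Except with probability $Ce^{-ct}$, the square in the statement lies in some $Q_k$. Let $\mathcal B_k=\{\min_{Q_k}G\le s\}$. We first bound $\sum_k\PP[\mathcal B_k]$, and then gain a further factor from the requirement that $\Gamma$ meets $Q_k$.

\medskip\noindent\textbf{Step 1: small gaps.}
Fix $k$, and consider the window whose cells are $Q_k$. Prolong $\pi_-$ by horizontal \emph{arms} of $L$ edges, to the left of $c_L$ and to the right of $c_R$. Call the resulting path $\sigma$, and regard it as a piece of the boundary of a diagram disjoint from $Q_k$. Let $S_L,S_R$ be the total increments of $\phi$ on the two arms, and put
\[
\Sigma=S_L+S_R,\qquad \zeta=S_L-S_R.
\]

Condition as in the Gibbs property for $\sigma$. Condition also on the increments of $\phi$ along $\pi_-$, and on the increments along each arm divided by their total. Then $\Sigma$ is fixed and only $\zeta$ remains random. Increasing $\zeta$ raises $\phi$ at every interior vertex of $\sigma$, so \eqref{eq:barrier} takes the form $\zeta\ge\theta$ for some $\theta\in[-\Sigma,\Sigma)$. The conditional density of $\zeta$ is therefore $\mathcal N^{-1}(\Sigma^2-x^2)^{L-1}$ on $[\theta,\Sigma]$, where $\mathcal N$ is the normalizing constant. Its conditional mean is
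\begin{equation}\label{eq:lift}
\bar\zeta=\frac{(\Sigma^2-\theta^2)^L}{2L\mathcal N}\ge0 .
\end{equation}

Increasing $\zeta$ by $x$ adds $x/2$ to $\lambda_1$ on $\pi_-$. By \eqref{eq:rsk}, it adds $x/2$ to $\lambda_1$ throughout $Q_k$ and leaves $\lambda_2$ unchanged there. At $\zeta=\theta$ we still have $G\ge0$. Hence $\mathcal B_k$ implies $\zeta\le\theta+2s$.

Suppose that $\Sigma\ge L$, and that some $x\in[\theta,\theta+2s]$ satisfies $|x|\le\omega\sqrt L$. Then $|\theta|\le3\omega\sqrt L\le\Sigma/2$ and $|x^2-\theta^2|\le8L$. It follows that
\[
(\Sigma^2-x^2)^{L-1}\le C(\Sigma^2-\theta^2)^{L-1}.
\]
By \eqref{eq:lift}, on $\{\Sigma\ge L\}$ the conditional probability of $\{\zeta\le\theta+2s,\ |\zeta|\le\omega\sqrt L\}$ is thus at most $Cs\bar\zeta/L$. By Lemma \ref{l:osc}, the events $\Sigma<L$ and $|\zeta|>\omega\sqrt L$ have probability at most $C_p\omega^{-p}$ for every $p$. So
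\begin{equation}\label{eq:Bk}
\PP[\mathcal B_k]\le C\frac sL\,\E\zeta+C_p\omega^{-p}.
\end{equation}

To sum over $k$, let $\cI(u)=\E[\phi(u+Le_1)-\phi(u)]$. Then $\E\zeta=\cI(u_k)-\cI(u_k')$, where $u_k=c_L-Le_1$ and $u_k'=c_R$. The derivation of \eqref{eq:lift} applies with any down-right path between the two arms. It shows that
\begin{equation}\label{eq:mono}
\cI(u)\ge\cI(u')\qquad\text{whenever }u_1'\ge u_1+L\text{ and }u_2'\le u_2 .
\end{equation}
In particular $\cI(u)$ is at most the average of $\cI(u-jLe_1)$, and at least the average of $\cI(u+jLe_1)$, over $1\le j\le\lceil R/L\rceil$. By \eqref{eq:big}, this gives
\[
\cI(u_k)=\frac L{1-\rho}+O\Big(\frac{tL}{\sqrt M}\Big).
\]
Also $\cI(u_k')\ge\cI(u_{k+10})$ by \eqref{eq:mono}. The sum of $\E\zeta$ over $k$ therefore telescopes, and is at most $CtL/\sqrt M$. Taking $p$ large in \eqref{eq:Bk}, we obtain
\begin{equation}\label{eq:step1}
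\sum_k\PP[\mathcal B_k]\le C\omega^{5/2}(N/M)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: meeting the square.}
Now prolong $\pi_+$ by horizontal arms of $M$ edges, and take a diagram $D\supset Q_k$ whose boundary contains the prolonged path. Condition on both ensembles on $\partial D$, except for $\phi$ and $\psi$ at the interior vertices of the arms. Running \eqref{eq:rsk} backwards from $\pi_+$ shows that $\mathcal B_k$ is then determined. So is the weight $t_0$ of the best path crossing the window.

If $\Gamma$ meets $Q_k$, then $T=t_0$, so $\phi$ and $t_0-\psi$ interlace on both arms. This is a decreasing event in $(\phi,\psi)$. The four conditioned bridges are independent and dominate free bridges. Hence the conditional probability of the event is at most the product of the expressions \eqref{eq:KM2} for the two arms; it is zero if an end gap is negative.

By Lemma \ref{l:osc}, outside an event of probability $C_p\omega^{-p}$ the following hold on each arm. The gap between $\phi$ and $t_0-\psi$ is at most $C\omega\sqrt L$ at the near end and at most $C\omega\sqrt M$ at the far end, and both total increments exceed $M/2$. These conditions involve only conditioned variables, and they bound \eqref{eq:KM2} by $C\omega^2\sqrt{L/M}$. Therefore
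\[
\PP[\mathcal B_k,\ \Gamma\cap Q_k\ne\emptyset]\le C\omega^{10}\frac NM\,\PP[\mathcal B_k]+C_p\omega^{-p}.
\]
Summing over $k$ and using \eqref{eq:step1} completes the proof.
\end{proof}

\section{Expansion of the local law via resampling}\label{s:res}

Let $Z$ be the data of the box window around $v=\Gamma[i]$, and let $\cL_i$ be the law of $Z$ restricted to the event $\cE$. The goal of this section is the following.

\begin{prop}\label{p:exp}
In the norm $\|\cdot\|_*$, the measure $\cL_i$ is within $C/M$ of $V_1$, and within $CM^{-3/2+\eta}$ of $V_2$.
\end{prop}

\subsection{The free law}

In this subsection $v$ is a deterministic vertex with $|v-z_i|\le M^{5/4}$, and $N\le M$ is large. Prolong the paths $\pi_\pm$ of its box window by horizontal arms, ending at $q_L=c_L-Ne_1$ and $q_R=c_R+Ne_1$. Call the resulting paths $\sigma_\pm$. Continuing them horizontally to the sides of the rectangle gives diagrams $D_-\subset D_+$ that differ by the box.

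The ensemble of $\phi$ on $\partial D_-$, the ensemble of $\psi$ on $\partial D_+$, and the weights in the box are independent. Condition on the two ensembles, except for $\phi$ in the interior of $\sigma_-$ and $\psi$ in the interior of $\sigma_+$. Parametrize the remaining variables by $Z$, $t$, $h(c_L)$, and the values of $\phi$ and $\chi=t-\psi$ at the interior vertices of the arms. The Jacobian is one, because
\[
h(c_L)=\phi(c_L)+A/2,\qquad t=\phi(c_L)+\psi(c_L)+A.
\]
Condition further on $t$ and $h(c_L)$, and call the resulting $\sigma$-algebra $\cG_N$.

We have $v\in\Gamma$ exactly when three things happen: $v\in\gamma$; the lines $\phi$ and $\chi$ interlace on both arms; and no path leaving $D_-$ outside $\sigma_-$ has weight above $t$. The third event is $\cG_N$-measurable. Given $\cG_N$, the sum of all increments on the arms is a constant minus $2\tau$.

So, by the Gibbs property, the conditional law of the remaining variables given $\cG_N$ and $v\in\Gamma$ is $\QQ_N(\,\cdot\mid\mathcal A_N)$. Here $\mathcal A_N$ is the event that \eqref{eq:barrier} and its analogue for $\psi$ hold, and $\QQ_N$ is the probability measure proportional to
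\begin{equation}\label{eq:Q}
\ind[v\in\gamma]\,e^{2(1-\rho)\tau}P_\rho(dZ)\times(\text{Lebesgue measure on interlacing arms}).
\end{equation}
We call $\QQ_N$ the \emph{free law}. It depends only on
\[
Y_N=\big(h(c_L),\ \phi(q_L),\ \chi(q_L),\ \phi(q_R),\ \chi(q_R)\big).
\]
Let $\Pi(Y_N)$ be the law of $Z$ under $\QQ_N$. The product form of \eqref{eq:Q} shows that, for even $N$,
\begin{equation}\label{eq:mart}
\Pi(Y_N)=\E_{\QQ_N}[\Pi(Y_{N/2})].
\end{equation}

By the \emph{deviation} of $\phi$ or $\chi$ at a vertex $q$ we mean its distance from $h(c_L)+\lin{q-c_L}$.

\begin{lemma}\label{l:free}
Suppose that the four deviations at $q_L$ and $q_R$ are at most $K\sqrt N$, where $1\le K\le N^{1/10}$.
\begin{enumerate}
\item[(i)] For $k=1,2$, the measure $\Pi(Y_N)$ is within $C(K/\sqrt N)^{k+1}$ of $V_k$ in $\|\cdot\|_*$.
\item[(ii)] Let $1\le x\le N^{1/10}$. With $\QQ_N$-probability at least $1-Ce^{-x}$, all deviations of $\phi$ on $\sigma_-$ and of $\chi$ on $\sigma_+$ are at most $C(K+x)\sqrt N$.
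\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right arm starts from the heights $h(c_L)+\tau\mp B/2$. Put
\[
s=h(q_R)-h(c_L)=\frac N{1-\rho}+O(K\sqrt N),\qquad b=\chi(q_R)-\phi(q_R)\le2K\sqrt N,
\]
and
\[
X_\theta(\tau,B)=(s-\tau)^2-\frac{b^2+B^2}4+\frac{\theta bB}2,\qquad X=s^2-\frac{b^2}4 .
\]
The determinant in \eqref{eq:KM} equals $\ind[\tau<s]\big((X_1)_+^{N-1}-(X_{-1})_+^{N-1}\big)$. Writing the difference as an integral, we see that $e^{2(1-\rho)\tau}$ times the volume of the right arm is a constant multiple of $B\Phi_R(\tau,B)$, where
\[
\Phi_R(\tau,B)=\ind[\tau<s]\,e^{2(1-\rho)\tau}\,\frac12\int_{-1}^1\Big(\frac{X_\theta(\tau,B)}X\Big)_+^{N-2}d\theta .
\]
In the same way the left arm contributes $A\Phi_L(0,A)$, with its own $s$ and $b$. Thus $\Pi(Y_N)$ is proportional to $\Phi_L(0,A)\Phi_R(\tau,B)\,\nu(dZ)$.

Let $\Phi$ be either function. Consider the complex polydisc $|\tau|,|B|\le\sqrt N/K$, dropping the indicator and the positive part, which are inactive at its real points. There $X_\theta/X=1+u$, with
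\[
u=O(N^{-1/2}),\qquad (N-2)u=-2(1-\rho)\tau+O(1).
\]
So $\Phi$ is analytic and bounded by $C$ on the polydisc. It is even in $B$, and $\Phi(0,0)=1$.

For all real arguments we have $X_\theta\le(s-\tau)^2$, while $X\ge s^2(1-CK^2/N)$. Hence
\[
\Phi\le\exp\big(CK|\tau|/\sqrt N+CK^2\big).
\]
When $|Z|\ge\sqrt N/(2K)$, this is at most $\exp(CN^{-1/5}|Z|)$.

Let $p_k$ be the Taylor polynomial of $\Phi_L(0,A)\Phi_R(\tau,B)$ of degree $k$ at the origin. Cauchy's estimates for $|Z|\le\sqrt N/(2K)$, and the last bound for larger $|Z|$, give
\[
|\Phi_L\Phi_R-p_k|\le C\big(K|Z|/\sqrt N\big)^{k+1}e^{CN^{-1/5}|Z|}\qquad(k=0,1,2).
\]
By evenness, $p_k\nu\in V_k$ for $k=1,2$. Since $|Z|$ has an exponential tail under $\nu$, the case $k=0$ shows that the normalizing constant is at least $1/2$, and (i) follows. The case $k=0$ also gives $\QQ_N[|Z|>y]\le Ce^{-cy}$.

(ii) We may assume that $|Z|\le x\sqrt N$. This bounds the deviations along $\pi_\pm$, including the near ends of the arms. Given $Z$, each arm is a uniformly chosen interlacing pair, whose total increments are at most $CN$.

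Lower both end values of $\phi$ on an arm by $\sqrt N$. By monotonicity this lowers the pair stochastically. By \eqref{eq:KM2}, independent free bridges with the new end values interlace with probability at least $c$. So the probability that $\phi$ falls more than $Cx\sqrt N$ below its chord is at most $c^{-1}$ times the corresponding probability for a free bridge. The latter is at most $Ce^{-x}$, by the Dvoretzky--Kiefer--Wolfowitz inequality for uniform order statistics.

Raising the end values of $\chi$ gives the matching upper bound for $\chi$. As $\phi\le\chi$, both lines are controlled from both sides.
\end{proof}

\subsection{Summing over scales}

\begin{proof}[Proof of Proposition \ref{p:exp}]
We apply the construction above at $v=\Gamma[i]$ on the event $\cE$; formally, we sum over the possible values of $v$. All probabilities and expectations in this proof are restricted to $\cE$. Let $N_0$ be the smallest power of $2$ above $M^{11\eta}$, and let $N$ range over the powers of $2$ in $[N_0,M]$. Put $\omega=(M/N)^\eta$.

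Given $v$ and $\cG_N$, draw a new sample from $\QQ_N$, independently of the true configuration, and mark its quantities with a prime. Let $\cR_N$ be the event that it violates $\mathcal A_N$. Given $v$, $\cG_N$ and $\cR_N^c$, the two samples have the same law. Hence, for any bounded function $f$ of the resampled variables,
\begin{equation}\label{eq:rej}
\E[f-f']=\E[f-f';\cR_N].
\end{equation}

Let $\Xi_N\ge1$ be the least number such that all deviations on $\sigma_\pm$, in both samples, are at most $\Xi_N\sqrt N$. The true deviations are at most $CK_N\sqrt N$. So \eqref{eq:Ktail} and Lemma \ref{l:free}(ii) give
\begin{equation}\label{eq:Xi}
\PP[\Xi_N>x]\le C_p(M/N)x^{-p}\qquad(1\le x\le N^{1/10}).
\end{equation}

Suppose that $\omega$ is large, that $\Xi_N\le\omega$, and that both gaps exceed $\omega^2\sqrt N$ on $v+[-2N,2N]^2$. For every edge $p<p'$ of $\sigma_-$, the new value of $\phi$ at $p$ is then at least
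\[
\phi(p')-2\omega\sqrt N-C\ge\lambda_2(p').
\]
The same reasoning applies to $\psi$, so $\cR_N$ does not occur. Proposition \ref{p:gap} and \eqref{eq:Xi} therefore yield
\begin{equation}\label{eq:R}
\PP[\cR_N]\le C(N/M)^{3/2-13\eta},\qquad
\E[\Xi_N^3;\ \cR_N,\ \Xi_N\le N^{1/10}]\le C(N/M)^{3/2-16\eta}.
\end{equation}

For $k=1,2$, let $[\mu]_k$ be the distance from $\mu$ to $V_k$ in the total variation norm with the truncated weight $(1+|Z|^2)\wedge M^\eta$. This is a seminorm, and it is at most $M^\eta$ on probability measures. Put $\cL^N=\E[\Pi(Y_N)]$. For $N>N_0$, equations \eqref{eq:mart} and \eqref{eq:rej} give
\[
\cL^{N/2}-\cL^N=\E\big[\Pi(Y_{N/2})-\Pi(Y'_{N/2});\ \cR_N\big].
\]
If $\Xi_N\le N^{1/10}/4$, then Lemma \ref{l:free}(i) applies to both terms with $K=2\Xi_N$. The opposite event has probability smaller than any power of $M$, by \eqref{eq:Xi}. Using \eqref{eq:R}, we get
\[
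[\cL^{N/2}-\cL^N]_k\le CN^{-(k+1)/2}(N/M)^{3/2-16\eta}.
\]
At the largest scale, Lemma \ref{l:free}(i) and \eqref{eq:Xi} give $[\cL^M]_k\le CM^{-(k+1)/2}$. At the smallest scale, \eqref{eq:rej} gives
\[
[\cL_i-\cL^{N_0}]_k\le2M^\eta\,\PP[\cR_{N_0}]\le CM^{-3/2+31\eta}.
\]
Summing over the scales, and recalling that $\eta\le1/100$, we conclude that
\[
[\cL_i]_1\le C/M,\qquad [\cL_i]_2\le CM^{-3/2+31\eta}.
\]

It remains to remove the truncation. We have $|Z|\le CK_{r+1}$, so \eqref{eq:Ktail} gives
\begin{equation}\label{eq:Ztail}
\cL_i[|Z|>x]\le C_pMx^{-p}\qquad(x\ge1).
\end{equation}
The approximating elements of $V_k$ have bounded norm, and hence uniformly exponential tails. Removing the truncation therefore changes the distances by less than any power of $M$.
\end{proof}

\section{A conservation law along geodesics}\label{s:cons}

Let $W_y(x)$ be the expected weight that $\Gamma$ collects in row $y$ and in columns up to $x$:
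\[
W_y(x)=\sum_{x'\le x}\E[\xi(x',y);\ (x',y)\in\Gamma].
\]
The difference between two consecutive rows turns out to be a local quantity. Put
\[
\tilde J(u)=J(u)\wedge\big(\lambda_1(u)-\lambda_2(u+e_2)\big).
\]

\begin{lemma}\label{l:flux}
Let $u=(x,y)$, with $1\le x\le m$ and $1\le y<n$. Then
\[
W_y(x)-W_{y+1}(x)=\E\big[\tilde J(u)J(u+e_2);\ u,u+e_1\in\Gamma\big].
\]
In particular $W_y(m)=\E T/n$ for every $1\le y\le n$.
\end{lemma}

\begin{proof}
Integration by parts for the exponential law gives $\E[\xi(u');u'\in\Gamma]=\E[(\xi(u')-1)T]$. Write $\lambda^y=\lambda(x,y)$. The weights of row $y$ up to column $x$ sum to $|\lambda^y|-|\lambda^{y-1}|$. Hence
\[
W_y(x)-W_{y+1}(x)=\E\big[T\,(2|\lambda^y|-|\lambda^{y-1}|-|\lambda^{y+1}|)\big].
\]

Apply Lemma \ref{l:rsk} to $D=[1,x]\times[1,n]$. Condition on the weights outside $D$, and on the ensemble on $\partial D$ except for $\lambda^y$. The coordinates $\lambda_k^y$ are then independent and uniform on the intervals $[\alpha_k,\beta_k]$, some of which are degenerate, where
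\[
\alpha_k=\lambda_k^{y-1}\vee\lambda_{k+1}^{y+1},\qquad \beta_1=\lambda_1^{y+1},\qquad \beta_{k+1}=\lambda_k^{y-1}\wedge\lambda_{k+1}^{y+1}.
\]
Since $\alpha_k+\beta_{k+1}=\lambda_k^{y-1}+\lambda_{k+1}^{y+1}$, the factor multiplying $T$ is $\sum_k(2\lambda_k^y-\alpha_k-\beta_k)$.

Among these coordinates, $T$ depends only on $\lambda_1^y$, and its derivative in that coordinate is $\ind[u,u+e_1\in\Gamma]$. So the terms with $k\ge2$ contribute nothing. For $U$ uniform on $[\alpha,\beta]$ and Lipschitz $f$,
\[
\E[(2U-\alpha-\beta)f(U)]=\E[(U-\alpha)(\beta-U)f'(U)].
\]
This gives the formula, because $\lambda_1^y-\alpha_1=\tilde J(u)$ and $\beta_1-\lambda_1^y=J(u+e_2)$. For $x=m$ the right-hand side vanishes, which gives the last claim.
\end{proof}

\begin{prop}\label{p:F}
If $i\le\ell^{1/\eta}$, then $\cL_i(F)=\E T/n+O(M^{-3/2+\eta})$.
\end{prop}

\begin{proof}
Sum Lemma \ref{l:flux} over the anti-diagonal $x+y=i$, $1\le y<n$, noting that the left-hand side vanishes when $x\le0$ or $x\ge m$. After rearrangement the left-hand sides sum to
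\[
W_1(i)-W_n(i-n)-\sum_{y=1}^n\big(W_y(i+1-y)-W_y(i-y)\big).
\]
The last sum is $\E\xi(v)$, since $v=\Gamma[i]$ lies on the anti-diagonal $x+y=i+1$. We obtain the exact identity
\begin{equation}\label{eq:exact}
\E\big[\xi(v)+\ind[v-e_1\in\Gamma,\ v_2<n]\,\tilde J(v-e_1)J(v-e_1+e_2)\big]=W_1(i)-W_n(i-n).
\end{equation}

By Theorem \ref{t:tf}, $\PP[(x,1)\in\Gamma]\le Ce^{-cx^{1/3}}$. The Cauchy--Schwarz inequality then gives $W_1(m)-W_1(i)\le Ce^{-c\ell^{1/3}}$. By rotation, $W_n(i-n)\le Ce^{-c\ell^{1/3}}$ as well. So the right-hand side of \eqref{eq:exact} is $\E T/n$ up to a negligible error.

The random variable on the left-hand side has $L^2$ norm at most $Ci^4$, since each passage time in it is bounded by a sum of $Ci^2$ fixed weights. As $i\le\ell^{1/\eta}$, the contribution of $\cE^c$ is negligible too.

On $\cE$, this variable differs from $F$ only if $\tilde J(v-e_1)\ne J(v-e_1)$. In that case $G(v-e_1+e_2)\le|Z|$, and the difference is at most $|Z|^2$. Use \eqref{eq:Ztail} when $|Z|>M^\eta$, and Proposition \ref{p:gap} with $N=\lceil M^{2\eta}\rceil$ otherwise. The expected difference is then at most $CM^{-3/2+18\eta}$. Running this last step with $\eta/18$ in place of $\eta$ finishes the proof.
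\end{proof}

\section{Rates of convergence}\label{s:main}

\subsection{One point distributions}

\begin{proof}[Proof of Theorem \ref{t:one}]
We may assume that $\ell$ is large. By rotation we may also assume that $\ell=i$, so Proposition \ref{p:F} applies. Since $\nu(F)=\rho^{-2}=g(w)/n$, it gives
\begin{equation}\label{eq:Fdiff}
(\cL_i-\nu)(F)=\frac{\E T-g(w)}n+O(M^{-3/2+\eta}).
\end{equation}
By Theorem \ref{t:pt} this is $O(1/M)$. Also $(\cL_i-\nu)(1)=-\PP[\cE^c]$ is negligible.

By Proposition \ref{p:exp}, $\cL_i-\nu$ is within $C/M$ of an element of $V_1$. Lemma \ref{l:sep}(i) shows that this element has norm at most $C/M$. Thus
\begin{equation}\label{eq:upper}
\|\cL_i-\nu\|_*\le C\ell^{-2/3}.
\end{equation}
So $\mu_w^i$ is within $C\ell^{-2/3}$ of the marginal of $\nu$ on environments. This marginal is continuous in $\rho$, and by \cite[Theorem 1.4]{MSZ} it must be that of $\nu^\rho$. The upper bound follows.

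For the lower bound let $\ell\ge\alpha n$. By Proposition \ref{p:exp},
\[
\cL_i-\nu=\varrho+O(n^{-1+\eta})\qquad\text{for some }\varrho\in V_2 .
\]
By \eqref{eq:Fdiff} and Theorem \ref{t:pt}, $|\varrho(F)|\ge cn^{-2/3}$, since $\mathfrak m\ne0$. By Lemma \ref{l:sep}(iii), the marginal of $\varrho$ on the weight and the two steps at $v$ then has total variation at least $cn^{-2/3}$. This dominates the error term and $\PP[\cE^c]$.
\end{proof}

\subsection{The mean empirical environment}

\begin{proof}[Proof of Theorem \ref{t:mean} and Corollary \ref{c:corner}]
Let
\[
\bar\cL=\frac1{m+n-1}\sum_{i:\ i\wedge(m+n-i)\ge(m+n)^\eta}\cL_i .
\]
Its marginal on environments is within $Cn^{-1+\eta}$ of $\E\mu_w$. By Proposition \ref{p:exp}, its distance from $V_2$ is at most
\[
\frac Cn\sum_{\ell\le m+n}\ell^{-1+\eta}\le Cn^{-1+\eta}.
\]
Since $\bar\cL$ is invariant under rotation, the same bound holds for its distance from $V_2^{\rm s}$.

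Up to errors $O(n^{-1+\eta}\log n)$, the values of $\bar\cL$ on $1$, $H$, $\xi(v)$ and $F$ are
\begin{equation}\label{eq:four}
1,\qquad \frac m{m+n},\qquad \frac{\E T}{m+n},\qquad \frac{\E T}n .
\end{equation}
Indeed, $\Gamma$ has $m-1$ horizontal steps and total weight $T$, and the largest weight in the rectangle has $L^2$ norm $O(\log n)$. The last value comes from Proposition \ref{p:F}.

Let $\nu^*$ be the measure of Section \ref{s:limit} with $\epsilon=\epsilon'$ and coordinates
\[
(\sa,\sfb)=\Big(\frac n{\E T},\frac m{\E T}\Big)=(1+\delta_w)\big(\rho^2,(1-\rho)^2\big).
\]
By Lemma \ref{l:val}, its four values are exactly \eqref{eq:four}. By Taylor's theorem,
\[
\nu^*=\nu+\delta_w\kappa+O(n^{-4/3}),
\]
and $\nu+\delta_w\kappa\in V_2^{\rm s}$. Lemma \ref{l:sep}(ii) now shows that $\bar\cL-\nu^*=O(n^{-1+\eta}\log n)$. As $\eta$ is arbitrary, the expansion in Theorem \ref{t:mean} follows.

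The asymptotics of $\delta_w$ come from Theorem \ref{t:pt}. By Lemma \ref{l:val}, $\kappa(\xi(v))=-1/(\rho^2+(1-\rho)^2)$. So $\kappa^\rho\ne0$, and by continuity $\tv{\kappa^\rho}$ is bounded below uniformly in $\rho$.

Finally, $\E N_w$ equals $m+n$ times the $\nu^*$-mass of a turn at $v$, up to an error $O(n^\eta)$. Inserting the values of $\sa$ and $\sfb$ in Lemma \ref{l:val} gives the formula of Corollary \ref{c:corner}. For $m=n$ it reads $n-n^2/\E T$, and $\E T=4n+(2^{4/3}\mathfrak m+o(1))n^{1/3}$.
\end{proof}

\subsection{Semi-infinite geodesics}

We use some standard facts, for which see \cite{FP} and \cite[Section 3.1]{MSZ}. As $w\to\infty$ in the direction $((1-\rho)^2,\rho^2)$, almost surely any given initial segment of $\Gamma_{\one,w}$ eventually agrees with that of $\Gamma^\rho$. The Busemann function $\mathbf B(u,u')=\lim_w(T_{u,w}-T_{u',w})$ is additive and has mean $\lin{u'-u}$. Along an anti-diagonal it is a random walk whose steps are differences of independent exponential variables, and it is independent of the weights strictly below that anti-diagonal. Also $\mathbf B(\one,u)\ge T_{\one,u}-\xi(u)$, with equality exactly when $u\in\Gamma^\rho$.

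\begin{proof}[Proof of Theorem \ref{t:semi}]
The upper bound follows from Theorem \ref{t:one} by letting $w\to\infty$ with $i$ fixed. We need a weighted version as well. The weight $\xi(\Gamma[i])$ is bounded by a sum of $i$ fixed weights, so the contribution of $\cE^c$ to its second moment is negligible. Letting $w\to\infty$ in \eqref{eq:upper} therefore gives, for the marginals on $[-r,r]^2$,
\begin{equation}\label{eq:weighted}
\int(1+\xi(0)^2)\,d|\mu_\rho^i-\nu^\rho|\le Ci^{-2/3}.
\end{equation}

For the lower bound let $f=\xi(0)-\lin e$, where $e$ is the step of the path out of the origin. By Lemma \ref{l:val} and rotation invariance, $\nu^\rho(f)=0$. Let $v=\Gamma^\rho[k+1]$, and let $M$ be the scale associated with $\ell=k+1$. Fix a vertex $z$ on the anti-diagonal of $v$. For $u\ge\one$ on this anti-diagonal put
\[
U(u)=T_{\one,u}-\xi(u)-\lin{u-\one},\qquad S(u)=\mathbf B(u,z)-\lin{z-u}.
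\]
Then $S$ is a centered random walk independent of $U$. The sum $U+S$ is maximal at $v$, where it equals $\mathbf B(\one,z)-\lin{z-\one}$. Hence
\[
\E\max(U+S)=0,\qquad \E U(v)=\sum_{i=1}^k\mu_\rho^i(f).
\]

Let $S'$ be an independent copy of $S$, let $v'$ maximize $U+S'$, and put $v''=v'+M(e_1-e_2)$. Then $\E U(v')=\E U(v)$ and $\E S(v')=0$. Theorem \ref{t:tf} passes to $\Gamma^\rho$ in the limit, and Lemma \ref{l:osc} bounds the oscillation of $U$ on fixed squares. So there is an event of probability at least $1/2$, determined by $(U,S')$, on which $v''\ge\one$ and $U(v'')\ge U(v')-C\sqrt M$.

Given this event, the central limit theorem shows that $S(v'')-S(v')\ge(C+1)\sqrt M$ with probability at least $c$. Taking the better of $v'$ and $v''$ gives
\[
0=\E\max(U+S)\ge\E U(v)+c\sqrt M .
\]
Thus the signed measure $\Delta=k^{-1}\sum_{i\le k}\mu_\rho^i-\nu^\rho$ satisfies $|\Delta(f)|\ge ck^{-2/3}$. By the Cauchy--Schwarz inequality and \eqref{eq:weighted},
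\[
ck^{-4/3}\le\Delta(f)^2\le\tv{\Delta}\int f^2\,d|\Delta|\le Ck^{-2/3}\tv{\Delta}.
\]
This proves the lower bound.
\end{proof}

\end{document}
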